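\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{abstract}
Let $C\subset\PP^3$ be a union of general lines, with Hartshorne-Rao module $M(C)$, and let $L$ be a general linear form. Migliore, Nagel, Peterson and Turatti proved that $L^m$ acts on $M(C)$ with maximal rank for $m=1,2,3$. We give a short, self-contained proof that treats the three exponents together. It places lines in both rulings of a smooth quadric, which lowers the degree by two and leaves a problem of exactly the same kind. This step works for every $m$. In a separate section we combine it with the Hartshorne-Hirschowitz theorem to show that $M(C)$ has the Strong Lefschetz Property, as those authors conjectured.
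\end{abstract}

\title[Lefschetz Properties for General Lines in $\PP^3$]{A Short Proof of the Lefschetz Properties for Hartshorne-Rao Modules of General Lines in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $R=\KK[x_0,\dots,x_3]$, where the field $\KK$ is algebraically closed and has characteristic zero. A curve $C\subset\PP^3$ determines a graded $R$-module of finite length,
\[
M(C)=\bigoplus_{j\in\mathbb Z}H^1(\PP^3,\mathcal I_C(j)),
\]
called its Hartshorne-Rao module. For a general linear form $L$, consider the maps $\times L^m\colon[M(C)]_{j-m}\to[M(C)]_j$. The module has the Strong Lefschetz Property (SLP) if all of these have maximal rank, and the Weak Lefschetz Property if those with $m=1$ do. The maps are controlled by the Hilbert function of the scheme $Z_m=C\cap H^m$, where $H^m$ is the surface $L^m=0$.

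Our aim is a simple proof of the following theorem of Migliore, Nagel, Peterson and Turatti \cite[Propositions 3.1 and 3.6, Theorem 3.9, Corollaries 3.8 and 3.14]{MNPT}.

\begin{theorem}\label{main}
Let $C\subset\PP^3$ be a union of $r\ge1$ general lines, let $L$ be a general linear form, and let $m\in\{1,2,3\}$.
\begin{itemize}
\item[(a)] We have $h_{Z_m}(j)=\min\{mr,\,h_{H^m}(j)\}$ for all $j$, unless $(m,r,j)=(3,1,1)$.
\item[(b)] The map $\times L^m\colon[M(C)]_{j-m}\to[M(C)]_j$ has maximal rank for all $j$.
\end{itemize}
\end{theorem}

The exception in (a) is not recorded in \cite{MNPT}, but it is necessary, because a subscheme of a line imposes at most two conditions on linear forms.

The proof in \cite{MNPT} moves components of $Z_m$ into the plane $L=0$. It needs the Hilbert function of a general union of flat fat points in that plane, followed by separate analyses of $h$-vectors for $m=2$ and $m=3$. General unions of flat fat points, also known as jets, had been studied by Eastwood \cite{E} and by Alexander and Hirschowitz \cite{AH}. Their results do not cover $Z_m$, whose support is confined to a plane. Other related work concerns hypersurface sections of trees of lines \cite{B} and Lefschetz properties for curves on scrolls \cite{F}.

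We specialize lines to a smooth quadric instead. This device comes from the work of Hartshorne and Hirschowitz \cite{HH} on the Hilbert function of $C$ itself. Our observation is that $Z_m$ only sees the lines near $L=0$. They may therefore cross elsewhere, and both rulings are available. In degree $j$, we take $j+1$ lines from one ruling and $j+1-m$ from the other. These impose independent conditions, and they force a form to be divisible by the quadric modulo $L^m$. After dividing, we have the original problem in degree $j-2$. No flat fat points in the plane, Bertini theorems or $h$-vectors are needed.

Section \ref{sec:prelim} restates the problem in terms of a restriction map, and Section \ref{sec:lines} proves Theorem \ref{main}. These two sections use no result from the papers just cited. Section \ref{sec:SLP} is not needed for Theorem \ref{main}. There we add the theorem of \cite{HH} and settle \cite[Conjecture 6.1]{MNPT}:

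\begin{theorem}\label{SLP}
The Hartshorne-Rao module of a union of any number of general lines in $\PP^3$ has SLP.
\end{theorem}

\section{A useful restriction map}\label{sec:prelim}

We begin by fixing notation. Let $m\ge1$. Since all planes are projectively equivalent, we may take $L=x_3$ and vary only the lines. Let $H$ be the plane $L=0$, and put
\[
A=R/(L^m),\qquad N_j=\dim[A]_j=h_{H^m}(j),\qquad x_+=\max\{x,0\}.
\]
A \emph{configuration} is a list $\Lambda=(\lambda_1,\dots,\lambda_r)$ of lines not contained in $H$. The lines are allowed to meet. We study the restriction map
\[
\rho_j(\Lambda)\colon[A]_j\longrightarrow\bigoplus_{i=1}^r\,[R/(I_{\lambda_i},L^m)]_j
\]
and its kernel $V_j(\Lambda)$. Each ring on the right has the form $\KK[u,L]/(L^m)$. For $j\ge m-1$ the target thus has dimension $mr$, and $\rho_j(\Lambda)$ has maximal rank if and only if
\begin{equation}\label{expected}
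\dim V_j(\Lambda)\le(N_j-mr)_+.
\end{equation}

\begin{definition}
A degree $j\ge m-1$ is \emph{good} (for the given $m$) if, for every $r$, the map $\rho_j(\Lambda)$ has maximal rank for a general configuration $\Lambda$ of $r$ lines.
\end{definition}

Parametrize $\lambda_i$ by $(u,t)\mapsto(uv_i+tw_i,\,t)$, with $v_i,w_i\in\KK^3$ and $v_i\neq0$. Then $\rho_j(\Lambda)$ is a matrix whose entries are polynomials in the $v_i$ and $w_i$. So for each $r$ it is enough to exhibit \emph{one} configuration satisfying \eqref{expected}. Note also that surjectivity is preserved when lines are deleted, and injectivity when lines are added.

The passage to $M(C)$ is the one used in \cite{MNPT}. We include the argument.

\begin{lemma}\label{Rao}
Suppose the lines of $\Lambda$ are disjoint, with union $C$. If $\rho_j(\Lambda)$ is injective (resp.\ surjective), then so is $\times L^m\colon[M(C)]_{j-m}\to[M(C)]_j$.
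\end{lemma}

\begin{proof}
Put $B=\bigoplus_jH^0(\OO_C(j))=\bigoplus_iR/I_{\lambda_i}$. Then $M(C)$ is the cokernel of $R\to B$, and the target of $\rho_j$ is $[B/L^mB]_j$. So the two maps in the statement have the same cokernel. Now let $\rho_j$ be injective, and suppose $L^mb=F|_C$ with $b\in[B]_{j-m}$ and $F\in[R]_j$. Then $F=L^mG$ for some $G$. Since $L$ is a nonzerodivisor on $B$, we get $b=G|_C$, which is zero in $M(C)$.
\end{proof}

\section{General lines and the first three powers of $L$}\label{sec:lines}

In this section we reduce the problem, for any $m$, to the degrees $m-1$ and $m$. We then check these two degrees for $m\le3$. Fix a smooth quadric $Q$, with equation $q$, such that $D=Q\cap H$ is a smooth conic.

\subsection{Lines in both rulings of a quadric}

For $j\ge m$, put $e=2j+2-m$ and choose $e$ distinct points of $D$. Through $j+1$ of them take the line of the first ruling of $Q$. Through the other $j+1-m$ take the line of the second ruling. Call this configuration $\Gamma_j$.

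\begin{lemma}\label{quadric}
The map $\rho_j(\Gamma_j)$ is surjective, with kernel $q\,[A]_{j-2}$. In particular, $N_j=N_{j-2}+me$.
\end{lemma}

\begin{proof}
The union of the lines is a curve of type $(j+1,j+1-m)$ on $Q$. Let $Z$ be its intersection with the divisor $mD$, which has type $(m,m)$. No two of the lines meet on $H$, so $Z$ is the disjoint union of the schemes $\lambda\cap H^m$ for $\lambda\in\Gamma_j$. The Koszul resolution of the complete intersection $Z\subset Q$, twisted by $\OO_Q(j,j)$, is
\[
0\to\OO_Q(-m-1,-1)\to\OO_Q(-1,m-1)\oplus\OO_Q(j-m,j-m)\to\mathcal I_{Z|Q}(j)\to0.
\]
A line bundle on $\PP^1\times\PP^1$ with one degree equal to $-1$ has no cohomology. Hence $H^0(\mathcal I_{Z|Q}(j))=L^m\cdot[R/(q)]_{j-m}$, which says that the kernel of $\rho_j(\Gamma_j)$ is $q\,[A]_{j-2}$. The rank is therefore
\[
\dim[R/(q,L^m)]_j=(j+1)^2-(j+1-m)^2=me,
\]
the dimension of the target. The formula for $N_j$ follows because $q$ is a nonzerodivisor on $A$.
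\end{proof}

\begin{proposition}\label{step}
Let $j\ge m+1$. If $j-2$ is good, then $j$ is good.
\end{proposition}

\begin{proof}
If $r\le e$, then any $r$ lines of $\Gamma_j$ give a surjective map. If $r>e$, add to $\Gamma_j$ a general configuration $\Lambda'$ of $r-e$ lines. Each line $\lambda$ of $\Lambda'$ misses $D$, so $q$ is a nonzerodivisor on $R/(I_\lambda,L^m)$. Lemma \ref{quadric} then gives
\[
V_j(\Gamma_j\cup\Lambda')=q\cdot V_{j-2}(\Lambda'),
\]
and this space has dimension $(N_{j-2}-m(r-e))_+=(N_j-mr)_+$.
\end{proof}

\subsection{The case of degree $m$}

Set $L=1$ and work in $\mathbb A^3=\PP^3\setminus H$. Then $[A]_m$ is the space of polynomials of degree at most $m$, modulo constants, and $V_m(\Lambda)$ consists of those that are \emph{constant on each line} of $\Lambda$. Restricting to $Q$, we view $[A/qA]_m$ as a space of functions on $Q\setminus H$, again modulo constants.

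For $0\le a\le m+2$, let $\Gamma^{(a)}$ consist of the first $a$ of the $m+2$ lines of $\Gamma_m$. Let $E_a\subset[A/qA]_m$ be the space of functions constant on each of these $a$ lines. By Lemma \ref{quadric}, $\dim E_a=m(m+2-a)$.

\begin{lemma}\label{chords}
Let $\Lambda'$ be a general configuration of $s$ lines, with union $C'$. Then
\[
\dim V_m(\Gamma^{(a)}\cup\Lambda')\le\bigl(m(m+2-a)-s\bigr)_++\dim[I_{C'}]_{m-2}.
\]
\end{lemma}

\begin{proof}
We bound the image and the kernel of the restriction map $V_m(\Gamma^{(a)}\cup\Lambda')\to E_a$. The lines of $\Lambda'$ join $s$ general pairs of points $P_i,P_i'\in Q$, and every $f$ in the image satisfies $f(P_i)=f(P_i')$. A nonconstant function takes different values at two general points. So each of these $s$ conditions lowers the dimension by one, until it reaches zero. This gives the first term.

An element of the kernel is represented by $qg$ with $\deg g\le m-2$. On the $i$-th line of $\Lambda'$, the function $qg$ is constant and vanishes at $P_i$, so it is zero. That line is not contained in $Q$, so $g$ vanishes on it. This gives the second term.
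\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\le3$. In degree $m-1$, the map $\rho_{m-1}$ is the ordinary restriction of forms to the lines. For $m=1$ it is bijective for one line, and for $m=2$ it is bijective for two skew lines. For $m=3$ it is surjective for three skew lines, since they lie on a unique quadric, and it is injective once we add a line off that quadric. Thus $m-1$ is good.

In degree $m$, apply Lemma \ref{chords} with $s=m-1$. We have $[I_{C'}]_{m-2}=0$: this is trivial for $m\le2$, and for $m=3$ it says that two skew lines are not coplanar. Also $N_m=m(m+2)+(m-1)s$, both sides being $3,9,19$ for $m=1,2,3$. The lemma therefore reads
\begin{equation}\label{base}
\dim V_m(\Gamma^{(a)}\cup\Lambda')\le\bigl(N_m-m(a+s)\bigr)_+.
\end{equation}
This is \eqref{expected} for $s\le r\le s+m+2$. The map is surjective at the lower end of this range and injective at the upper end, so $m$ is good.

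By Proposition \ref{step}, every $j\ge m-1$ is good. If $\rho_j$ is surjective for such a $j$, then so is $\rho_{j+1}$: multiply by a linear form that vanishes at no point $\lambda_i\cap H$. So for fixed $r$ only finitely many open conditions are involved, and a general $C$ satisfies them all.

Part (b) now follows from Lemma \ref{Rao}, since $[M(C)]_{j-m}=0$ for $j<m$. As $h_{Z_m}(j)$ is the rank of $\rho_j$, we also get (a) for $j\ge m-1$. Part (a) is trivial for $j\le0$. In the remaining case $m=3$, $j=1$, $r\ge2$, the scheme $Z_3$ spans $\PP^3$, so both sides equal $4$.
\end{proof}

\begin{example}
Take $m=3$, $r=29$ and $j=7$, the case that motivates the specialization in \cite[Example 3.10]{MNPT}. Thirteen lines on a quadric bring us to degree $5$. Nine lines on a second quadric bring us to degree $3$, and five on a third bring us to degree $1$. The last two lines lie in no plane. So $\rho_7$ is injective, and $h_{Z_3}(7)=N_7=85$.
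\end{example}

\section{General lines and higher powers of $L$}\label{sec:SLP}

We now prove Theorem \ref{SLP}. Proposition \ref{step} and Lemma \ref{chords} hold for all $m$, so only the two initial degrees need attention. We use the following result.

\begin{theorem}[Hartshorne-Hirschowitz \cite{HH}]\label{HH}
If $C\subset\PP^3$ is a union of $s$ general lines and $d\ge0$, then $\dim[I_C]_d=\bigl(\binom{d+3}{3}-s(d+1)\bigr)_+$.
\end{theorem}

With $d=m-1$, this says that $m-1$ is good. To treat degree $m$ when $m=3k+1$, we will let some of the lines meet. For $k\ge2$, put
\[
n=\frac{k(3k-1)}2\ge2k,\qquad s=n+2k+1.
\]
Let $\mathcal F_k$ be the irreducible family of configurations of $s$ lines in which $\lambda_{2i-1}$ meets $\lambda_{2i}$ for $1\le i\le2k$. The use of such singular conics, and the argument for the next lemma, go back to \cite{HH}.

\begin{lemma}\label{conics}
A general member of $\mathcal F_k$ lies on no surface of degree $3k-1$.
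\end{lemma}

\begin{proof}
One example suffices. Take $n$ general chords $P_iP_i'$ of $Q$. Add the lines of the first ruling through $P_1,\dots,P_{2k}$, and one more general line of that ruling. Let $F$ be a form of degree $3k-1$ vanishing on these $s$ lines. Dividing $F|_Q$ by the equations of the $2k+1$ ruling lines leaves a section of $\OO_Q(k-2,3k-1)$. It vanishes at the remaining $2n-2k=3k(k-1)$ points, which are general. The space of sections also has dimension $3k(k-1)$, so $F|_Q=0$. Thus $F=qG$, where $G$ has degree $3k-3$ and vanishes on the $n$ chords. Since $n(3k-2)=\binom{3k}{3}$, Theorem \ref{HH} gives $G=0$.
\end{proof}

\begin{proposition}\label{degree m}
For every $m\ge4$, the degree $m$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{quadric}, $N_m=m(m+2)+\binom{m+1}3$.

\medskip
\noindent{\bf Case 1}: $m\not\equiv1\pmod3$.

Here $s=m(m+1)/6$ is an integer and $(m-1)s=\binom{m+1}3$. By Theorem \ref{HH}, $s$ general lines lie on no surface of degree $m-2$. So Lemma \ref{chords} gives \eqref{base}, and we conclude as in the proof of Theorem \ref{main}.

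\medskip
\noindent{\bf Case 2}: $m=4$.

Here $N_4=34$. Lemma \ref{chords} with $a=5$ gives the bound $2$ for $s=3$ and the bound $0$ for $s=4$. So $\rho_4$ is surjective for $8$ general lines and injective for $9$.

\medskip
\noindent{\bf Case 3}: $m=3k+1$ with $k\ge2$.

Let $\Lambda'$ be a general member of $\mathcal F_k$. Its number of lines $s$ satisfies
\begin{equation}\label{numbers}
(m-1)s-2k=\binom{m+1}3,\qquad s+2k=\frac{m(k+2)}2.
\end{equation}
Let $0\le a\le m$. The restriction map $V_m(\Gamma^{(a)}\cup\Lambda')\to E_a$ is injective, by Lemma \ref{conics} and the second paragraph of the proof of Lemma \ref{chords}. Each of the $2k$ incident pairs of $\Lambda'$ has its common point off $H$, and it cuts $Q$ in a general coplanar quadruple of points. A function in the image is therefore constant on each quadruple. We claim that these $6k$ linear conditions on $E_a$ are independent.

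The variety of ordered coplanar quadruples on $Q$ is irreducible. Indeed, it is the image of the fourfold fibre product of the family of plane sections of $Q$, and this product is flat over the dual $\PP^3$ with irreducible general fibre. So we may check the claim on collinear quadruples. As $a\le m$, the last two lines of $\Gamma_m$ do not belong to $\Gamma^{(a)}$. On each of them choose $3k+1$ distinct points off $H$, and cover these by $k$ quadruples that share one point and are otherwise disjoint. By Lemma \ref{quadric}, the restrictions of an element of $E_a$ to the two lines can be any two polynomials of degree at most $m$, modulo constants. The claim now follows from interpolation in one variable.

The other $s-4k$ lines of $\Lambda'$ are general chords of $Q$. As in Lemma \ref{chords}, each lowers the dimension by one until it reaches zero. Using \eqref{numbers}, we obtain
\[
\dim V_m(\Gamma^{(a)}\cup\Lambda')\le\bigl(m(m+2-a)-s-2k\bigr)_+=\bigl(N_m-m(a+s)\bigr)_+.
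\]
This is \eqref{expected} for $s\le r\le s+m$. Again by \eqref{numbers}, the number in parentheses is positive for $a=0$, and it equals $m(2-k)/2\le0$ for $a=m$. So $\rho_m$ is surjective for $r=s$ and injective for $r=s+m$, which covers all other $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SLP}]
The exponents $m\le3$ are covered by Theorem \ref{main}. For $m\ge4$, every $j\ge m-1$ is good, by Theorem \ref{HH} and Propositions \ref{degree m} and \ref{step}. By Lemma \ref{Rao}, each map $\times L^m\colon[M(C)]_{j-m}\to[M(C)]_j$ has maximal rank for a general union $C$ of $r$ lines.

It remains to see that only finitely many pairs $(m,j)$ matter. For disjoint lines, the ideal $\prod_{l\ne i}I_{\lambda_l}$ maps onto $[R/I_{\lambda_i}]_j$ for $j\ge r-1$, and it vanishes on the other lines. Hence $[M(C)]_j=0$ unless $0\le j\le r-2$.
\end{proof}

\section{Open questions}

We close with two problems that the argument does not reach. The first is suggested in \cite{MNPT}. To approach it in the same way, one would need a substitute for Lemma \ref{quadric}.

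\begin{question}
Does the Hartshorne-Rao module of a union of general lines in $\PP^n$ have SLP for $n\ge4$?
\end{question}

For general rational curves, the Weak Lefschetz Property is proved in \cite[Section 5]{MNPT}.

\begin{question}
Does the Hartshorne-Rao module of a general rational curve in $\PP^3$ have SLP?
\end{question}

\begin{thebibliography}{MNPT}

\bibitem[AH]{AH} J.~Alexander and A.~Hirschowitz, \emph{Interpolation on jets}, arXiv:alg-geom/9703028 (1997).

\bibitem[B]{B} E.~Ballico, \emph{On the Hilbert function of intersections of a hypersurface with general reducible curves}, arXiv:2004.11609 (2020).

\bibitem[E]{E} A.~Eastwood, \emph{Interpolation \`a $N$ variables}, J. Algebra \textbf{139} (1991), 273--310.

\bibitem[F]{F} D.~Franco, \emph{Lefschetz properties of Hartshorne-Rao modules of curves on rational normal scrolls}, arXiv:2612.24158 (2026).

\bibitem[HH]{HH} R.~Hartshorne and A.~Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, 1982.

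\bibitem[MNPT]{MNPT} J.~Migliore, U.~Nagel, C.~Peterson and E.~Teixeira Turatti, \emph{Weak and strong Lefschetz properties for Hartshorne-Rao modules of curves in $\PP^3$}, arXiv:2605.19434 (2026).

\end{thebibliography}

\end{document}
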